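\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A spin-coupled magic trap for polar molecules\\ with no first-order sensitivity to light or static fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipolar exchange between polar molecules relies on rotational superpositions, which optical traps dephase.
Here we show theoretically that a transition $J\to J+1$ between excited rotational levels can be stationary with respect to the intensity, polarization and wavelength of the trap light and to static magnetic and electric fields, all at once.
A magnetic field tunes the nuclear quadrupole mixing until both states have the same alignment, and the trap depth then cancels their differential magnetic moment.
The hyperpolarizability falls as $J^{-5}$, while the transition dipole remains half the permanent dipole.
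For $J=7\to8$ in $^{23}$Na$^{87}$Rb we solve for this point explicitly and estimate a Ramsey dephasing time of about 120~s, or 30~s when photon scattering at 1550~nm is included.
\end{abstract}

\maketitle

Polar molecules interact over long distances by exchanging rotational quanta, which makes them attractive for quantum simulation and computation \cite{Yan2013,Review2026}.
Their polarizability is anisotropic, however, so the light that holds them also shifts their rotational transitions.
Much effort has therefore gone into magic traps, where the differential shift vanishes.

One route is to choose the polarization of the light \cite{Kotochigova2010,Neyenhuis2012}.
See{\ss}elberg \textit{et al.}\ combined a magic angle with a dc electric field that decouples the nuclear spins from the rotation, and measured a coherence time of 8.7(6)~ms in NaK \cite{Seesselberg2018}.
That trap is linearly sensitive to the polarization angle and to the dc field, and it retains a hyperpolarizability.
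Later polarization schemes reached 93(7)~ms \cite{Burchesky2021} and, with decoupling pulses, 250(40)~ms \cite{Park2023}.
Magic intensities \cite{Blackmore2020} and microwave dressing \cite{Zhang2024} have also been studied.

The longest coherence has been obtained at a magic wavelength near a weak electronic transition \cite{Bause2020,Guan2021,Gregory2024}.
Single RbCs molecules show a Ramsey time of 15(6)~s after postselection on survival, with a lifetime of 3.2(2)~s set by Raman scattering \cite{Ruttley2025}.
Two first-order sensitivities remain: 0.45~Hz per MHz of laser frequency at 4.6~kW/cm$^2$ \cite{Hepworth2025}, and 4.7~Hz/G from the rotational magnetic moment \cite{Gregory2024}.

In this work, we construct a dipolar transition that has none of these first-order sensitivities.
It needs only a static magnetic field and far-detuned light polarized along it.
Three earlier ideas enter.
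Kotochigova and DeMille found that a strong dc field can make two rotational states magic for every polarization, although the transition then depends linearly on that field \cite{Kotochigova2010}.
Christakis \textit{et al.}\ used hyperfine mixing in $J=1$ to bring the differential polarizability of NaRb below 1\% \cite{Christakis2023}.
Joint stationarity in intensity and magnetic field is the ``doubly magic'' condition known for atoms \cite{Derevianko2010}.
Our step is to move to higher $J$, where a small nuclear-spin admixture, almost the same in both levels, meets all conditions together.
The coherence times we quote are estimates and have not been measured.

We describe a $^1\Sigma$ molecule with axis $\hat{\bm r}$ and nuclear spins $\bm I_k$ by the usual Hamiltonian \cite{Aldegunde2008}, in frequency units,
\begin{align}
H={}&B_{\rm rot}\bm J^2-\gamma_rBJ_z-\sum_k\gamma_kBI_{kz}+H_Q\nonumber\\
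&-U\left(|\bm\varepsilon\cdot\hat{\bm r}|^2-\tfrac13\right),
\label{eq:H}
\end{align}
projected onto each rotational manifold $J$.
Here $H_Q$ is the nuclear quadrupole coupling and $\bm\varepsilon$ is the polarization.
The tensor light shift $U=\Delta\alpha\,\mathcal I$ is the product of $\Delta\alpha=\alpha_\parallel-\alpha_\perp$ and the intensity.
The scalar shift is common to all states and is omitted.
Weaker couplings are estimated in the Supplementary Information, which also contains all derivations.

For $\bm\varepsilon\parallel\bm B$ the total projection $M$ is conserved.
In each manifold we take the state $\ket{J}$ that becomes, at high field, the lowest nuclear Zeeman state with rotational projection $m=0$.
With $K=J+\frac12$, its alignment is exactly
\begin{equation}
f_J=\av{P_2(\hat r_z)}=\frac14-\frac{3}{16}\,\frac{4\av{m^2}-1}{K^2-1}.
\label{eq:f}
\end{equation}
Light of any polarization has the expectation value $-U(|\varepsilon_z|^2-\frac13)f_J$ in this state.
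For pure $m=0$ the difference $f_J-f_{J+1}$ falls as $J^{-3}$ but never vanishes; it appears explicitly in Ref.~\cite{Tarbutt2026}.
Equation~(\ref{eq:f}) shows that $\av{m^2}=\frac14$ would remove the dependence on $J$ altogether.
No integer $m$ has this property, but a state with $m=0$ and a weight $1/16$ of $m=2$ does.
The quadrupole coupling supplies such an admixture, and the magnetic field sets its size.

To make this precise, we expand the frequency $\nu$ of $\ket{J}\to\ket{J+1}$ at large $J$ and obtain
\begin{align}
\nu&=2B_{\rm rot}(J+1)+\delta_J\left[g(B,U)+\mathcal O(J^{-2})\right],\nonumber\\
g&=e_2(B)+\tfrac12U\left[\mu(B)-\tfrac14\right].
\label{eq:nu}
\end{align}
Here $\delta_J=(K+1)^{-2}-K^{-2}\approx-2J^{-3}$, $\mu$ is the limit of $\av{m^2}$, and $e_2$ is a hyperfine energy.
The function $\mu$ exceeds $\frac14$ at low field and tends to zero at high field.

Our first result follows, for any molecule with a quadrupolar nucleus and $\gamma_k\neq\gamma_r$.
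At any fixed $U$ and for every sufficiently large $J$, there is a magic field at which $f_J=f_{J+1}$.
The differential polarizability then vanishes for all polarizations and wavelengths, and
\begin{equation}
\frac{\partial\nu}{\partial B}=\mathcal O(J^{-3}),\quad
\frac{\partial^2\nu}{\partial U^2}=\mathcal O(J^{-5}),\quad
d_{\uparrow\downarrow}\to\frac{d_0}{2},
\label{eq:scaling}
\end{equation}
where $d_{\uparrow\downarrow}$ and $d_0$ are the transition and permanent dipole moments.
The exchange interaction thus keeps three quarters of the strength it has on the $\ket{0,0}\to\ket{1,0}$ transition.

Next, we remove the remaining magnetic sensitivity.
Consider one spin-$3/2$ nucleus with $eQq<0$, such as $^{87}$Rb, and write $p=|eQq|/8$ and $b=|\gamma-\gamma_r|B$.
The function $g$ then has a nondegenerate stationary point at
\begin{equation}
b_\infty=\tfrac12\left(7/\sqrt5-1\right)p=1.065\,p,\qquad U_\infty=6.10\,p .
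\label{eq:limit}
\end{equation}
This gives our second result.
For every sufficiently large $J$ there is a point $(b_*,U_*)$, tending to Eq.~(\ref{eq:limit}), where $\partial\nu/\partial B=\partial\nu/\partial U=0$.

All other first derivatives vanish there too.
Intensity and wavelength enter Eq.~(\ref{eq:H}) only through $U$.
A tilt of the polarization or of the magnetic field changes $M$ by one unit, so it has no first-order effect unless a level with $M\pm1$ is accidentally degenerate.
Ellipticity enters $H$ quadratically.
A stray electric field has no first-order effect by parity, because no bias field is applied.

Moderate $J$ is enough.
For $J=7\to8$ the problem consists of two $4\times4$ matrices, whose stationary point lies at
\begin{equation}
b_*=1.076\,p,\qquad U_*=4.47\,p,
\label{eq:point}
\end{equation}
with $d_{\uparrow\downarrow}=0.500\,d_0$.
In $^{23}$Na$^{87}$Rb the Rb nucleus dominates, with $p=376$~kHz \cite{Lin2021} and $\gamma=1.39$~kHz/G \cite{Guo2018}.
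Equation~(\ref{eq:point}) then corresponds to $B_*\approx290$~G and $U_*\approx1.7$~MHz, a typical tweezer depth.
The neglected couplings are expected to raise $B_*$ by roughly 10\%.
The transition lies at 33.4~GHz, and $\ket{7}$ is reached from the absolute ground state by seven $\pi$-polarized microwave pulses.
The nearest levels with $M\pm1$ are 14 to 19~kHz away, far more than the exchange coupling of about 100~Hz at a spacing of 2~$\mu$m.

Around this point the frequency changes by
\begin{align}
\Delta\nu/{\rm Hz}\approx{}&74\,x^2+1030\,xy+71\,y^2\nonumber\\
&-1.4\times10^3\,\vartheta^2-0.62\,E^2P_2(\cos\theta_E).
\label{eq:quad}
\end{align}
Here $x=\delta B/B$, $y=\delta\mathcal I/\mathcal I$, $\vartheta$ is the angle in radians between $\bm\varepsilon$ and $\bm B$, and $E$ is a stray field in V/cm at an angle $\theta_E$ to $\bm B$.
The hyperpolarizability is $\beta=2.5\times10^{-11}\,\Delta\alpha^2/$Hz.
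In the spin-decoupled trap of Ref.~\cite{Seesselberg2018} it is $6\times10^{-8}\,\Delta\alpha^2/$Hz, about 2500 times larger, and the bias field there produces a dc Stark slope of 24~kHz/(V/cm).

\begin{table}
\caption{\label{tab:noise}
Estimated rms frequency noise of $J=7\to8$ in NaRb.
The intensity noise is that of Ref.~\cite{Ruttley2025} and the electric field noise that of Ref.~\cite{Seesselberg2018}.
The other sizes are assumptions.}
\begin{ruledtabular}
\begin{tabular}{lll}
source & size & noise (mHz)\\ \hline
intensity & 0.7\% & 4.9\\
magnetic noise & 10 mG & 0.25\\
magnetic offset & 30 mG & 0.75\\
polarization & $0.1^\circ$ tilt, 0.1 mrad jitter & 0.5\\
stray field & 1 V/cm, 0.5 mV/cm noise & 0.6\\
laser frequency & 100 MHz & $\sim0.1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:noise} lists the resulting noise for a single tightly trapped molecule.
The Ramsey contrast falls to $1/e$ after about 120~s without echo pulses.
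Raman scattering at 1550~nm empties the qubit states in about 40~s, so the coherence time without postselection is about 30~s.
The corresponding measured values at the magic wavelength are 15~s and 3.2~s.
The model of Ref.~\cite{Ruttley2025} predicts minutes for the intensity contribution alone if the laser is held within 0.5~MHz.
The magnetic noise of Table~\ref{tab:noise}, however, would contribute 47~mHz on that transition, compared with 0.25~mHz here.

In conclusion, a controlled coupling between nuclear spin and rotation yields a strongly dipolar transition whose frequency is stationary in every trap and field parameter of Eq.~(\ref{eq:H}).
It requires no special wavelength, electric bias field or continuous drive.
The costs are a longer microwave ladder and a prescribed trap depth.
At other depths the magic field persists, and the magnetic sensitivity is still suppressed as $J^{-3}$.
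The scheme addresses single-particle dephasing only, so the density-dependent dipolar decay seen in bulk gases \cite{Seesselberg2018} remains.
Tweezer arrays and deep lattices, where the interactions are controlled, are therefore its natural setting.

\section*{Supplementary Information}

\subsection{Hamiltonian of a rotational manifold}

Let $D=K^2-1=(2J-1)(2J+3)/4$.
For a symmetric traceless tensor $T$ that commutes with $\bm J$, the Wigner--Eckart theorem gives, within one manifold,
\begin{equation}
\hat{\bm r}\cdot T\cdot\hat{\bm r}\;\to\;-\,\bm J\cdot T\cdot\bm J/(2D).
\end{equation}
This yields Eq.~(\ref{eq:f}).
In a state of definite $M$ the tensor $\av{\hat r_i\hat r_j}$ is axially symmetric, so $\av{|\bm\varepsilon\cdot\hat{\bm r}|^2}-\frac13=(|\varepsilon_z|^2-\frac13)f_J$.
For $\bm\varepsilon\parallel z$ the light contributes
\begin{equation}
-\frac U6+\frac{U(4m^2-1)}{8D},
\label{eq:light}
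\end{equation}
and we drop the first term, which is independent of $J$.

The quadrupole coupling of one nucleus is $2q\,\hat{\bm r}\cdot T\cdot\hat{\bm r}$, with $T_{ij}=\frac12\{I_i,I_j\}-\frac13\bm I^2\delta_{ij}$ and $q=3eQq/[8I(2I-1)]$.
It becomes
\begin{align}
H_Q=-\frac qD\Big[&\tfrac12T_{zz}\left(3m^2-K^2+\tfrac14\right)\nonumber\\
+\tfrac14\big(&\{I_z,I_-\}\{J_z,J_+\}+I_-^2J_+^2+{\rm h.c.}\big)\Big],
\label{eq:HQ}
\end{align}
where $J_+\ket m=s_m\ket{m+1}$ and $s_m^2=K^2-(m+\frac12)^2$.

Put $\sigma_k={\rm sgn}(\gamma_k-\gamma_r)$, $b_k=|\gamma_k-\gamma_r|B$ and $n_k=I_k-\sigma_kI_{kz}$.
We work in the sector $M=\sum_k\sigma_kI_k$.
There $m=\sum_k\sigma_kn_k$, and the Zeeman energy is $\sum_kb_kn_k$ plus a term independent of $J$.
For $J\ge2\sum_kI_k$ the basis of this sector is labeled by the $n_k$ alone.
All such manifolds are therefore described by one matrix $H(\kappa)$ of fixed size, evaluated at $\kappa=1/K$.
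The state $\ket J$ is its lowest eigenvector, with energy $\mathcal E_J$.

\subsection{Existence of the magic field}

The matrix elements with $\Delta m=0$ and $\pm2$ depend on $\kappa$ through $1/D$ and $s_ms_{m+1}/D$.
These are even analytic functions near $\kappa=0$.
The elements with $\Delta m=\pm1$ contain $s_m/D$, which is odd and analytic.
Hence
\begin{equation}
(-1)^mH(\kappa)(-1)^m=H(-\kappa).
\label{eq:even}
\end{equation}
At $\kappa=0$ the light drops out, and Eq.~(\ref{eq:HQ}) gives, up to a constant,
\begin{equation}
H(0)=\sum_k\left(b_kn_k-q_kI_{kx}^2\right).
\end{equation}
In the eigenbasis of $I_{kx}$ each summand is tridiagonal, with nonzero off-diagonal elements for $B>0$.
Its spectrum is therefore simple, and $H(0)$ has a unique ground state, which is a product state.

A simple eigenvalue depends analytically on the parameters \cite{Kato}.
By Eq.~(\ref{eq:even}) it is also even in $\kappa$.
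On any compact range of $U$ and $B>0$ it is thus an analytic function of $(\kappa^2,B,U)$ for small $\kappa$.
The light first appears at order $\kappa^2$, through Eq.~(\ref{eq:light}), so
\begin{equation}
\mathcal E=e_0(B)+\kappa^2g(B,U)+\mathcal O(\kappa^4),
\end{equation}
with $g$ as in Eq.~(\ref{eq:nu}) and $\mu=\av{m^2}$ evaluated at $\kappa=0$.
Subtracting this at consecutive $J$ gives Eq.~(\ref{eq:nu}).
By analyticity, the same error estimate holds for all derivatives with respect to $B$ and $U$.

As $B\to\infty$ all $n_k\to0$, so $\mu\to0$.
At any field $\mu\ge\sum_k{\rm Var}(I_{kz})$, because the ground state is a product.
As $B\to0$ the state of a quadrupolar nucleus approaches the ground space of $-qI_x^2$, and there are four cases.
\begin{enumerate}
\item For $q>0$ and $I\ge\frac32$, this space has $I_x=\pm I$. Then $\av{I_z}=0$ and the variance is $I/2$.
\item For $q>0$ and $I=1$, the conserved parity $(-1)^n=+1$ selects $(\ket{1}+\ket{-1})/\sqrt2$, whose variance is 1.
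\item For $q<0$ and integer $I$, the state has $I_x=0$ and variance $I(I+1)/2$.
\item For $q<0$ and half-integer $I$, the space has $I_x=\pm\frac12$. Then $\av{I_z^2}=\frac12[I(I+1)-\frac14]$ and $|\av{I_z}|\le\frac12(I+\frac12)$, so the variance is at least $\frac14I(I+1)-\frac3{16}$.
\end{enumerate}
Each value is at least $\frac34$.
We can therefore choose fields $B_1<B_2$ with $\mu(B_1)>\frac14>\mu(B_2)$.

For large $J$ the derivative $\partial_U\nu=\delta_J[\frac12(\mu-\frac14)+\mathcal O(J^{-2})]$ has opposite signs at $B_1$ and $B_2$, so it vanishes in between.
The Hellmann--Feynman theorem gives $\partial_U\nu=\frac23(f_J-f_{J+1})$, which shows that this zero is the magic field.

The first two relations in Eq.~(\ref{eq:scaling}) follow from Eq.~(\ref{eq:nu}), since $g$ is linear in $U$.
The dipole operator $d_z$ is diagonal in $m$ and in the nuclear spins, with elements
\begin{equation}
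d_0\sqrt{\frac{(J+1)^2-m^2}{(2J+1)(2J+3)}}=\frac{d_0}2+\mathcal O(J^{-2}).
\label{eq:dip}
\end{equation}
The two eigenvectors differ by $\mathcal O(J^{-2})$, which proves the third relation.

\subsection{Stationary point for a spin-3/2 nucleus}

We now set $I=\frac32$ and $q=-p$, and measure energies in units of $p$.
To include neighboring sectors we write $m=m_0+n$ with $n=0,\dots,3$.
The qubit has $m_0=0$.
With $t_n=(1,-1,-1,1)$, the nonzero elements of the symmetric matrix are
\begin{align}
H_{nn}&=bn-\frac{t_n}2+\frac{(4m^2-1)(U+3t_n)}{8D},\nonumber\\
H_{01}&=\frac{\sqrt3}{2D}(2m_0+1)\,s_{m_0},\nonumber\\
H_{23}&=-\frac{\sqrt3}{2D}(2m_0+5)\,s_{m_0+2},\nonumber\\
H_{n,n+2}&=\frac{\sqrt3}{2D}\,s_{m_0+n}\,s_{m_0+n+1}.
\label{eq:matrix}
\end{align}

At $\kappa=0$ even and odd $n$ decouple.
With $w=\sqrt{b^2+b+1}$, the ground state is $\cos\theta\ket0-\sin\theta\ket2$, where $\cos2\theta=(b+\frac12)/w$, and its energy is $e_0=b-w$.
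For $m_0=0$ this gives
\begin{equation}
\mu=4\sin^2\theta=2-\frac{2b+1}{w},\qquad \mu'=-\frac{3}{2w^3}.
\end{equation}
The condition $\mu=\frac14$ yields $w=4/\sqrt5$ and the value $b_\infty$ in Eq.~(\ref{eq:limit}).

The coefficient $e_2$ collects the $\kappa^2$ terms of Eq.~(\ref{eq:matrix}) in first order and the $\kappa$ terms in second order:
\begin{align}
e_2={}&\tfrac38\left[(4m_0^2-1)\cos^2\theta-\left(4(m_0+2)^2-1\right)\sin^2\theta\right]\nonumber\\
&+\sqrt3\left[(m_0+1)^2-\tfrac34\right]\sin\theta\cos\theta-v^{T}Q^{-1}v .
\label{eq:e2gen}
\end{align}
Here $v=\frac{\sqrt3}2\big((2m_0+1)\cos\theta,\,(2m_0+5)\sin\theta\big)$, and
\begin{equation}
Q=\begin{pmatrix}w+\frac12&\frac{\sqrt3}2\\[2pt] \frac{\sqrt3}2&2b+w-\frac12\end{pmatrix}
\end{equation}
is $H(0)-e_0$ on the odd states.
For $m_0=0$ this reduces to
\begin{equation}
e_2=-3+\frac{21b+12}{8w}-\frac{3\,(28b^2+14b+12-22bw)}{8bw\,(b+2+2w)}.
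\end{equation}

At $b_\infty$ we find $e_2'=0.799$ and $\mu'=-0.262$.
The gradient of $g$ therefore vanishes at $U_\infty=-2e_2'/\mu'=6.10$.
Since $g_{UU}=0$, the Hessian determinant there is $-\mu'^2/4\neq0$.
The implicit function theorem, applied to the bracket in Eq.~(\ref{eq:nu}), then gives a stationary point of $\nu$ within $\mathcal O(J^{-2})$ of $(b_\infty,U_\infty)$ for all large $J$.

For $\gamma_r=0$, Eqs.~(\ref{eq:light}) and (\ref{eq:e2gen}) place the lowest levels with $m_0=+1$ and $-1$ at $3.6/K^2$ and $3.4/K^2$ above the qubit state.
They are thus not degenerate with it.

\subsection{Explicit solution for $J=7\to8$}

Table~\ref{tab:sol} gives both matrices at $b=1.076$ and $U=4.47$, together with eigenvectors $(1,c_1,c_2,c_3)$ that can be checked by substitution.
The block of $H-\mathcal E$ with $n\ge1$ is positive definite.
By eigenvalue interlacing, $\mathcal E$ is therefore the lowest eigenvalue and is simple.

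\begin{table}
\caption{\label{tab:sol}
Solution of Eq.~(\ref{eq:matrix}) for $m_0=0$, $b=1.076$ and $U=4.47$, in units of $p$.}
\begin{ruledtabular}
\begin{tabular}{lrr}
 & $J=7$ & $J=8$\\ \hline
$H_{00}$ & $-0.516900$ & $-0.513105$\\
$H_{11}$ & $1.585977$ & $1.583737$\\
$H_{22}$ & $2.701887$ & $2.690684$\\
$H_{33}$ & $3.319516$ & $3.186684$\\
$H_{01}$ & $0.117299$ & $0.103136$\\
$H_{02}$ & $0.861964$ & $0.862901$\\
$H_{13}$ & $0.814480$ & $0.826165$\\
$H_{23}$ & $-0.554183$ & $-0.493728$\\ \hline
$\mathcal E$ & $-0.741192$ & $-0.737070$\\
$c_1$ & $-0.041130$ & $-0.035679$\\
$c_2$ & $-0.254612$ & $-0.255284$\\
$c_3$ & $-0.026498$ & $-0.024610$\\ \hline
$\av{m^2}$ & $0.250483$ & $0.250601$\\
$\partial_b\mathcal E$ & $0.125047$ & $0.125046$\\
$\partial_U\mathcal E$ & $4.4\times10^{-6}$ & $4.2\times10^{-6}$\\
$\partial_b^2\mathcal E$ & $-0.13511$ & $-0.13477$\\
$\partial_b\partial_U\mathcal E$ & $-2.495\times10^{-3}$ & $-1.926\times10^{-3}$\\
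$\partial_U^2\mathcal E$ & $-4.654\times10^{-5}$ & $-2.776\times10^{-5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first derivatives are $\partial_b\mathcal E=\av n$ and $\partial_U\mathcal E=(4\av{m^2}-1)/(8D)$.
The second derivatives are $\partial_i\partial_j\mathcal E=-2\av{\partial_iH\,R\,\partial_jH}$, where $R$ is the inverse of $H-\mathcal E$ on the complement of the eigenvector.
Taking differences between the two columns gives
\begin{align}
\nu_{bb}&=3.4\times10^{-4},\qquad \nu_{bU}=5.69\times10^{-4},\nonumber\\
\nu_{UU}&=1.88\times10^{-5}.
\end{align}
This Hessian is nonsingular.
A Newton step that removes the residual gradient moves $b$ by about $2\times10^{-4}$ and $U$ by about $2\times10^{-3}$, which locates the point in Eq.~(\ref{eq:point}).
Inserting $p=376$~kHz gives the first line of Eq.~(\ref{eq:quad}) and $\beta=\frac12\nu_{UU}\Delta\alpha^2/p$.
Equation~(\ref{eq:dip}) with the tabulated vectors gives $d_{\uparrow\downarrow}=0.500\,d_0$.

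\subsection{Polarization and dc electric fields}

We neglect $\gamma_r$ here, as it is very small in NaRb \cite{Guo2018}.
At the point of Table~\ref{tab:sol}, the lowest eigenvalues of Eq.~(\ref{eq:matrix}) with $m_0=+1$ and $-1$ lie $0.048$ and $0.051$ above $\mathcal E_7$.
For $J=8$ they lie $0.037$ and $0.039$ above $\mathcal E_8$.
These are the gaps of 14 to 19~kHz quoted in the main text.

By rotational invariance, tilting $\bm\varepsilon$ through $\vartheta$ is equivalent to tilting $\bm B$.
Second-order perturbation theory then gives a level shift $\vartheta^2(\frac12b\av{I_z}-b^2X_J)$, with
\begin{equation}
X_J=\tfrac14\sum_\pm\big\langle I_\mp\,(H_{m_0=\pm1}-\mathcal E_J)^{-1}I_\pm\big\rangle .
\end{equation}
The first term is equal in both states at the stationary point.
Solving the linear systems gives $X_7=0.5152$ and $X_8=0.5183$, so $\Delta\nu=-3.7\times10^{-3}\,p\,\vartheta^2$.

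For an ellipticity angle $\eta$ one has $|\bm\varepsilon\cdot\hat{\bm r}|^2=\hat r_z^2+\sin^2\eta\,(\hat r_x^2-\hat r_z^2)$.
The expectation value of the added term is the same in both states because $f_J=f_{J+1}$.
The transition therefore shifts only at order $\eta^4$.

For $J\ge1$, a weak dc field shifts $\ket J$ by $d_0^2E^2f_JP_2(\cos\theta_E)/[2B_{\rm rot}J(J+1)]$.
With $f_J=f_{J+1}\approx\frac14$ this gives
\begin{equation}
\Delta\nu=-\frac{d_0^2E^2P_2(\cos\theta_E)}{4B_{\rm rot}J(J+1)(J+2)} .
\end{equation}
We use $d_0=3.2$~D \cite{Guo2016} and $B_{\rm rot}=2.09$~GHz \cite{Lin2021}.

\subsection{Estimation of neglected couplings}

The couplings considered here conserve $M$ and parity, so the symmetry arguments for tilts and electric fields still apply.
Because the Hessian is nonsingular, small corrections displace the stationary point in $(B,U)$ without removing it.
The following sizes are estimates, based on the constants of Refs.~\cite{Lin2021,Guo2018}.

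The Na spin stays polarized, since its Zeeman splitting of 330~kHz far exceeds $p_{\rm Na}=20$~kHz.
The spin-spin constant $c_4\approx6.6$~kHz lowers $b$ by $\frac32c_4$.
The Na quadrupole adds $3p_{\rm Na}$ to $U$ and about 0.003 to $\av{m^2}$.
Together these raise $B_*$ and lower $U_*$ by 3 to 4\%.

The spin-rotation constant $c\approx1$~kHz adds $\Delta m=\pm1$ elements of order $cK$.
Their interference with the quadrupole elements of order $p/K$ is independent of $J$ at leading order.
What remains is of relative size $(cK^2/p)^2\approx3\%$.
This coupling also moves the $M\pm1$ levels by about 1.4~kHz, so the coefficient of $\vartheta^2$ in Eq.~(\ref{eq:quad}) is reliable only in order of magnitude.
Mixing of different $J$ has relative size $U/B_{\rm rot}\sim10^{-3}$.
The vector polarizability of a far-detuned $^1\Sigma$ molecule is neglected \cite{Tarbutt2026}.

Centrifugal distortion lengthens the bond $r$ between $J$ and $J+1$ by the fraction $8(J+1)B_{\rm rot}^2/\omega_e^2$.
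For $\omega_e\approx107$~cm$^{-1}$ and $J=7$ this is $2.7\times10^{-5}$.
It adds $-2.7\times10^{-5}\Lambda U$ to $\nu$, where
\begin{equation}
\Lambda=\frac{r}{\Delta\alpha}\,\partial_r\left(\alpha_{\rm iso}+\tfrac16\Delta\alpha\right).
\end{equation}
We have not calculated $\Lambda$ and assume that it is of order unity.
Raising $B$ by about $4\Lambda\%$ then restores stationarity in the intensity.
The dispersion of $\Lambda$ leaves a laser-frequency sensitivity of order 1~$\mu$Hz/MHz, which is absent from Eq.~(\ref{eq:H}) and is included in Table~\ref{tab:noise}.
Relative to the tuning range, this correction grows as $J^4$, which limits the scheme to $J\lesssim15$ in NaRb.

\subsection{Estimation of dephasing and scattering rates}

We take the noise to be Gaussian and constant within each shot, as in Ref.~\cite{Ruttley2025}.
Thermal motion would add to the intensity spread and is assumed to be small.
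A shift $ay^2$, with $y$ of standard deviation $\sigma$, has the rms fluctuation $\sqrt2\,a\sigma^2$.
Combining it with independent linear noise of rms size $\sigma_\nu$ gives the contrast
\begin{equation}
c(t)=\left[1+(4\pi a\sigma^2t)^2\right]^{-1/4}e^{-2\pi^2\sigma_\nu^2t^2}.
\end{equation}
For $a=71$~Hz and $\sigma=0.7\%$, the first factor reaches $1/e$ after 170~s.
Polarization and stray-field noise give $\sigma_\nu=0.8$~mHz, which shortens this to 120~s.
The two magnetic entries of Table~\ref{tab:noise} come from the $xy$ term and change $c(t)$ by less than 1\%.

For $f_J=\frac14$, the rotational Raman rate derived in Ref.~\cite{Tarbutt2026} becomes
\begin{equation}
\Gamma=\frac{2\pi U}{3}\,k_L^3\,\Delta\alpha_V ,
\end{equation}
where $k_L$ is the optical wave number and $\Delta\alpha_V$ is the anisotropy expressed as a polarizability volume.
Rayleigh scattering causes no decoherence, since both states have the same polarizability tensor.

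We take $\Delta\alpha_V=700\,a_0^3$, based on the measurement at 1064~nm \cite{Lin2021}, which should overestimate the value at 1550~nm.
This gives $1/\Gamma\approx13$~s at 1064~nm and 41~s at 1550~nm.
Rotational transitions driven by room-temperature blackbody radiation add about $10^{-3}$~s$^{-1}$.
At 1550~nm, the product of $c(t)$ and the survival probability reaches $1/e$ after about 30~s.

\begin{thebibliography}{99}
\bibitem{Yan2013} B. Yan \textit{et al.}, Nature \textbf{501}, 521 (2013).
\bibitem{Review2026} P. D. Gregory, J. M. Mortlock, D. K. Ruttley, and S. L. Cornish, arXiv:2607.25519.
\bibitem{Kotochigova2010} S. Kotochigova and D. DeMille, Phys. Rev. A \textbf{82}, 063421 (2010).
\bibitem{Neyenhuis2012} B. Neyenhuis \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 230403 (2012).
\bibitem{Seesselberg2018} F. See{\ss}elberg \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 253401 (2018); arXiv:1810.05702.
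\bibitem{Burchesky2021} S. Burchesky \textit{et al.}, Phys. Rev. Lett. \textbf{127}, 123202 (2021).
\bibitem{Park2023} A. J. Park \textit{et al.}, Phys. Rev. Lett. \textbf{131}, 183401 (2023).
\bibitem{Blackmore2020} J. A. Blackmore \textit{et al.}, Phys. Rev. A \textbf{102}, 053316 (2020).
\bibitem{Zhang2024} S. Zhang \textit{et al.}, arXiv:2406.19308.
\bibitem{Bause2020} R. Bause \textit{et al.}, Phys. Rev. Lett. \textbf{125}, 023201 (2020).
\bibitem{Guan2021} Q. Guan, S. L. Cornish, and S. Kotochigova, Phys. Rev. A \textbf{103}, 043311 (2021).
\bibitem{Gregory2024} P. D. Gregory \textit{et al.}, Nat. Phys. \textbf{20}, 415 (2024).
\bibitem{Ruttley2025} D. K. Ruttley, T. R. Hepworth, A. Guttridge, and S. L. Cornish, Nature \textbf{637}, 827 (2025).
\bibitem{Hepworth2025} T. R. Hepworth \textit{et al.}, arXiv:2412.15088.
\bibitem{Christakis2023} L. Christakis \textit{et al.}, Nature \textbf{614}, 64 (2023).
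\bibitem{Derevianko2010} A. Derevianko, Phys. Rev. Lett. \textbf{105}, 033002 (2010).
\bibitem{Aldegunde2008} J. Aldegunde, B. A. Rivington, P. S. \.{Z}uchowski, and J. M. Hutson, Phys. Rev. A \textbf{78}, 033434 (2008).
\bibitem{Tarbutt2026} M. R. Tarbutt, arXiv:2609.33475.
\bibitem{Lin2021} J. Lin \textit{et al.}, Phys. Rev. A \textbf{103}, 023332 (2021); arXiv:2012.11093.
\bibitem{Guo2018} M. Guo, X. Ye, J. He, G. Qu\'em\'ener, and D. Wang, Phys. Rev. A \textbf{97}, 020501 (2018).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1995), Chap.~II.
\bibitem{Guo2016} M. Guo \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 205303 (2016).
\end{thebibliography}

\end{document}
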